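\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\heh}{\mathfrak{h}}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\pair}[1]{\langle{#1}\rangle}

\begin{document}

\title[A short proof of the quasi-particle basis theorem]{A short proof of the quasi-particle basis theorem for standard modules of type $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Okado and Takenaka on bases of the standard modules $L(k\La_0)$ of twisted affine Lie algebras. It starts from the level one lattice construction and uses neither a basis of the principal subspace nor intertwining operators. The parafermionic bases and their character formula follow.
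\end{abstract}

\maketitle

\section{Introduction}

The study of parafermionic spaces through monomials in vertex operator components goes back to the work of Lepowsky and Primc \cite{LP} on $A_1^{(1)}$. Feigin and Stoyanovsky \cite{FS} introduced the principal subspaces and studied them by means of symmetric polynomials. Georgiev \cite{G1,G2} found quasi-particle bases in type $A_n^{(1)}$, first for principal subspaces and then for parafermionic spaces. Butorac, Ko\v{z}i\'c and Primc \cite{BKP} carried his method over to all untwisted algebras and proved the character formula conjectured in \cite{KNS}.

For the twisted algebras in the title, Okado and Takenaka \cite{OT} showed that $L(k\La_0)$ has a basis of vectors $e_\mu hbv_0$. Here $e_\mu$ is a translation operator, $h$ is a Heisenberg monomial, and $b$ is a quasi-particle monomial with charges less than $k$. They deduced the character formula conjectured in \cite{HKOTT}. Their proof has two layers. The first is the basis theorem of Butorac and Sadowski \cite{BS} for the principal subspace, which needs relations among quasi-particles and a Georgiev-type induction. The second is another such induction in the whole module, using twisted vertex operators attached to the weight lattice. The later papers \cite{T,BK}, which treat $A_{2l}^{(2)}$ and other highest weights, also build on bases of principal subspaces.

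Our purpose is to replace both layers by a direct argument. We expand a product of quasi-particles in the $k$th tensor power of the level one module, and we read both halves of the theorem from this one formula, \eqref{X} below. The leading term of $e_\mu hbv_0$ is a monomial in a polynomial ring with $k$ families of generators. Quasi-particles of charge $n<k$ use the $n$th family, and $h$ uses the last one. Different basis vectors have different leading terms, which gives linear independence. For spanning, the lowest term of a suitably specialized correlation function is shown to come from a basis monomial. No result of \cite{OT} or \cite{BS} is assumed.

Several of the ideas are due to others. The closest earlier work is that of Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT}. They compute the character of the principal subspace for $A_1^{(1)}$ by combining the Gordon filtration with a degeneration of quasi-particles to single vertex operators, and they outline the untwisted simply-laced case. Our leading component is their degeneration, and also the image under Georgiev's projection \cite{G1}. Lemma \ref{lem:div} is a twisted form of the divisibility property of the Gordon filtration \cite{FS,FJMMT}, and its zeros are found by the standard argument, as in \cite{AKS}. Monomial bases generated by lattice vertex operators appear in \cite{R,MP}. What we add is the treatment of $e_\mu$ and $h$ together with the quasi-particles, and the identification of the individual basis monomials by leading terms. This reaches the whole twisted module in one step.

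The plan is as follows. Section 2 recalls the lattice construction and the quasi-particle monomials. The main theorem is proved in section 3. We derive the parafermionic bases in section 4 and the character formula in section 5.

\section{Preliminaries}

\subsection{Notation on twisted affine Lie algebras}

Let $\geh$ be simple of type $A_{2l-1}$, $D_{l+1}$, $E_6$ or $D_4$, and let $\nu$ be its diagram automorphism of order $r=2,2,2$ or $3$. In the last two cases put $l=4$ and $l=2$. The Cartan subalgebra $\heh$ is identified with $\heh^*$ by the invariant form for which roots have square length $2$. We number the simple roots as in \cite{BS,OT}. Then $\alpha_1,\ldots,\alpha_l$ represent the $\nu$-orbits, and $A_{ij}=\pair{\alpha_i,\alpha_j}$ equals $2$, $-1$ or $0$ according as $|i-j|$ is $0$, $1$ or larger. From now on $i$ and $j$ run over $1,\ldots,l$ and are called colors. The roots $\alpha_i$ moved by $\nu$ are those with $i<l$, $i=l$, $i\le2$ and $i=1$ in the four cases. One sees from the diagrams that, for $0<p<r$,
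\begin{equation}\label{orbit}
\pair{\nu^p\alpha_i,\alpha_j}=
\begin{cases}
A_{ij}&\text{if $\nu$ fixes $\alpha_i$ or $\alpha_j$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

Fix a primitive $r$th root of unity $\eta$, and lift $\nu$ to $\geh$ as in \cite{L,CalLM}. Write $x_{(p)}$ for the component of $x\in\geh$ in the $\eta^p$-eigenspace, and set $x(m)=x_{(rm)}\ot t^m$ for $m\in\frac1r\Z$. These elements, the central element $c$ and the degree operator $d$ span the twisted affine Lie algebra $\tilde{\geh}[\nu]$. The $x_{\pm\alpha_i}(m)$ generate it together with $c$ and $d$, because the eigencomponents of the root vectors $x_{\pm\alpha_i}$ generate $\geh$. Set
\[
Q=\bigoplus_{i=1}^l\Z\alpha_i,\qquad \beta_i=(\alpha_i)_{(0)},\qquad
\rho_i=\tfrac12\pair{\beta_i,\beta_i},\qquad \rho_{ij}=\max\{\rho_i,\rho_j\}.
\]
Thus $\rho_i=1$ if $\nu\alpha_i=\alpha_i$, and $\rho_i=1/r$ otherwise. The element $\alpha_i(m)$ vanishes unless $m\in\rho_i\Z$. By \eqref{orbit},
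\begin{equation}\label{heis}
\pair{\beta_i,\beta_j}=\rho_{ij}A_{ij},\qquad
[\alpha_i(m),\alpha_j(-m)]=m\rho_{ij}A_{ij}\,c\quad(m\in\rho_{ij}\Z).
\end{equation}
Let $\hat{\heh}[\nu]^\pm$ be the abelian subalgebra with basis $\alpha_i(\pm m)$, $m\in\rho_i\Z_{>0}$. The polynomial ring $S=U(\hat{\heh}[\nu]^-)$ is the level one Fock space. Let $B_H$ be its basis of monomials in the $\alpha_i(-m)$.

\subsection{Twisted module and twisted vertex operator}

The twisted module of \cite{L,CalLM} has the form $V=S\ot U_T$. The space $U_T$ carries operators $e_\mu$ $(\mu\in Q)$ with $e_0=1$ and $e_\mu e_{\mu'}\in\C^\times e_{\mu+\mu'}$, and it has a basis $\{e_\mu\one\}_{\mu\in Q}$. The commutator of $e_\mu$ and $e_{\mu'}$ is $\prod_{p=0}^{r-1}(-\eta^p)^{\pair{\nu^p\mu,\mu'}}$, so \eqref{orbit} gives
\begin{equation}\label{ee}
e_{\alpha_i}e_{\alpha_j}=(-1)^{A_{ij}}e_{\alpha_j}e_{\alpha_i}.
\end{equation}
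For $\beta\in\heh_{(0)}$, the operators $\beta(0)$ and $z^\beta$ multiply $e_\mu\one$ by $\pair{\beta,\mu}$ and $z^{\pair{\beta,\mu}}$. We grade $V$ by $\deg\alpha_i(-m)=m$ and $\deg e_\mu\one=\frac12\pair{\mu_{(0)},\mu_{(0)}}$. Put
\begin{align*}
E^\pm(\alpha,z)&=\exp\Bigl(\sum_{\pm m>0}\frac{\alpha(m)}{m}z^{-m}\Bigr),\\
\Gamma_{\pm i}(z)&=E^-(\mp\alpha_i,z)E^+(\mp\alpha_i,z)\,e_{\pm\alpha_i}z^{\pm\beta_i+\rho_i}.
\end{align*}

\begin{theorem}[{\cite[Theorem 9.1]{L}, \cite[Theorem 3.1]{CalLM}}]\label{th:level1}
The above operators $\alpha_i(m)$ extend to an action of $\tilde{\geh}[\nu]$ on $V$, in which $-d$ is the degree and $\sum_m x_{\pm\alpha_i}(m)z^{-m}$ is a nonzero multiple of $\Gamma_{\pm i}(z)$. This module is $L(\La_0)$, with highest weight vector $\one$.
\end{theorem}

We rescale the root vectors so that these multiples are $1$. This changes the basis vectors below only by nonzero factors. Set
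\[
H_i(z)=E^-(-\alpha_i,z)\in S[[z^{\rho_i}]],\qquad
g_{ij}(z,w)=(z^{\rho_{ij}}-w^{\rho_{ij}})^{A_{ij}}.
\]
When $g_{ij}(z,w)$ is used as a series, it is expanded in nonnegative powers of $w$. By \eqref{heis}, moving $E^+(-\alpha_i,z)z^{\beta_i}$ to the right of $H_j(w)e_{\alpha_j}$ produces the factor $g_{ij}(z,w)$. Since $g_{ii}$ is a square, it follows that $\Gamma_i(z)$ commutes with $\Gamma_i(w)$ and that $\Gamma_i(z)^2=0$. The same holds for $\Gamma_{-i}$. It also follows that
\begin{equation}\label{wick}
\Gamma_{i_M}(z_M)\cdots\Gamma_{i_1}(z_1)\one
=\prod_{a'<a}g_{aa'}\prod_{a}z_a^{\rho_{i_a}}H_{i_a}(z_a)\;
e_{\alpha_{i_M}}\cdots e_{\alpha_{i_1}}\one,
\end{equation}
where $g_{aa'}$ stands for $g_{i_ai_{a'}}(z_a,z_{a'})$. If the $g_{aa'}$ are read as rational functions, the right hand side does not depend on the order of the factors on the left. Indeed, exchanging two neighbors changes one $g_{aa'}$ by a sign, and \eqref{ee} cancels that sign.

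\subsection{Standard module}

Fix $k\ge1$. The standard module $L(k\La_0)$ is the submodule of $V^{\ot k}$ generated by $v_0=\one^{\ot k}$. A superscript $[s]$ means that an operator acts on the $s$th factor. Thus
\[
x_{\pm\alpha_i}(z):=\sum_m x_{\pm\alpha_i}(m)z^{-m}=\sum_{s=1}^k\Gamma_{\pm i}^{[s]}(z).
\]
The operators $e_\mu$, $E^\pm(\alpha,z)$ and $T_i(z)=e_{\alpha_i}z^{\beta_i+\rho_i}$ act on $V^{\ot k}$ by their $k$th tensor powers. The quasi-particles $x_{n\alpha_i}(m)$ of color $i$ and charge $n$ are defined by
\begin{equation}\label{qp}
x_{n\alpha_i}(z)=\sum_m x_{n\alpha_i}(m)z^{-m}=x_{\alpha_i}(z)^n
=n!\sum_{|J|=n}\ \prod_{s\in J}\Gamma_i^{[s]}(z),
\end{equation}
where $J$ runs over subsets of $\{1,\ldots,k\}$. Our series differ from those of \cite{OT} by a power of $z$, but the modes are numbered in the same way.

For a sequence $\R=((i_1,n_1),\ldots,(i_M,n_M))$ of colors and charges, put
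\[
X_\R(z)=x_{n_M\alpha_{i_M}}(z_M)\cdots x_{n_1\alpha_{i_1}}(z_1)v_0 .
\]
We insert \eqref{qp} and apply \eqref{wick} in each tensor factor. This gives the basic formula
\begin{equation}\label{X}
X_\R(z)=\sum_{J_1,\ldots,J_M}\ \prod_{a'<a}g_{aa'}^{\,|J_a\cap J_{a'}|}\
\prod_a\Bigl(z_a^{n_a\rho_{i_a}}\prod_{s\in J_a}H_{i_a}^{[s]}(z_a)\Bigr)u_J .
\end{equation}
Here $J_a\subset\{1,\ldots,k\}$ and $|J_a|=n_a$. The vector $u_J$ is a nonzero constant multiple of $e_{\mu_1}\one\ot\cdots\ot e_{\mu_k}\one$, with $\mu_s=\sum_{a:\,s\in J_a}\alpha_{i_a}$.

We need two cases of the vertex operator formula of \cite{LP}.

\begin{lemma}\label{lem:vo}
The operators $e_\mu$ preserve $L(k\La_0)$, and
\begin{align}
x_{k\alpha_i}(z)&=k!\,E^-(-\alpha_i,z)E^+(-\alpha_i,z)T_i(z),\label{vo1}\\
x_{-\alpha_i}(z)&=\mathrm{const}\cdot E^-(\alpha_i,z)\,x_{\alpha_i}(z)^{k-1}E^+(\alpha_i,z)T_i(z)^{-1}.\label{vo2}
\end{align}
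\end{lemma}

\begin{proof}
Formula \eqref{vo1} is \eqref{qp} for $n=k$. It gives $k!\,T_i(z)=E^-(\alpha_i,z)x_{k\alpha_i}(z)E^+(\alpha_i,z)$, so $e_{\alpha_i}$ preserves $L(k\La_0)$. The same argument applies to $e_{-\alpha_i}$.

On $V$ we have $E^-(\alpha_i,z)\Gamma_i(z)E^+(\alpha_i,z)T_i(z)^{-1}=1$. Moreover $T_i(z)^{-1}=e_{\alpha_i}^{-1}z^{-\beta_i+\rho_i}$, so $E^-(\alpha_i,z)E^+(\alpha_i,z)T_i(z)^{-1}$ is a nonzero multiple of $\Gamma_{-i}(z)$. Now \eqref{vo2} follows from \eqref{qp} for $n=k-1$.
\end{proof}

\subsection{Quasi-particle monomials}

We call $\R$ a charge-type if $i_1\le\cdots\le i_M$ and the charges $n_a$ weakly decrease within each color. A block of $\R$ is a maximal set of indices $a$ with the same $(i_a,n_a)$. Let $r_i^{(s)}$ be the number of $a$ with $i_a=i$ and $n_a\ge s$. These numbers determine $\R$. A quasi-particle monomial of charge-type $\R$ is a product
\[
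b=x_{n_M\alpha_{i_M}}(m_M)\cdots x_{n_1\alpha_{i_1}}(m_1).
\]
Write $n_{p,i}$ and $m_{p,i}$ for the charge and mode of its $p$th factor of color $i$, counted from the right. The conditions of \cite{BS,OT} are
\begin{align*}
(C1)\quad&m_{p,i}\in\rho_i\Z,\\
(C2)\quad&m_{p,i}\le-(2p-1)\rho_in_{p,i}-\pair{\beta_i,\beta_{i-1}}\sum_{q=1}^{r_{i-1}^{(1)}}\min\{n_{p,i},n_{q,i-1}\},\\
(C3)\quad&m_{p+1,i}\le m_{p,i}-2\rho_in_{p,i}\quad\text{if }n_{p+1,i}=n_{p,i},
\end{align*}
where the sum is absent for $i=1$. Let $B'_W$ be the set of monomials, including $1$, which satisfy $(C1)$--$(C3)$ and have all charges less than $k$. The set to be studied is
\[
\mathcal{B}_L=\{e_\mu hbv_0\mid\mu\in Q,\ h\in B_H,\ b\in B'_W\}\subset L(k\La_0).
\]

The three conditions are encoded in the function
\[
G_\R(z)=\prod_a z_a^{n_a\rho_{i_a}}\prod_{a'<a}g_{aa'}^{\,\min\{n_a,n_{a'}\}}.
\]
Write $z^\lambda=z_1^{\lambda_1}\cdots z_M^{\lambda_M}$ and order the exponents $\lambda$ lexicographically. Each $g_{aa'}$ is expanded in nonnegative powers of $z_{a'}/z_a$, where $a'<a$. Hence
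\begin{equation}\label{G}
G_\R(z)=z^\kappa\Bigl(1+\sum_{\gamma>0}c_\gamma z^\gamma\Bigr),\qquad
\kappa_a=n_a\rho_{i_a}+\sum_{a'<a}\pair{\beta_{i_a},\beta_{i_{a'}}}\min\{n_a,n_{a'}\},
\end{equation}
and the entries of each $\gamma$ have sum zero. We say that $\lambda$ is admissible if $\lambda_a\in\rho_{i_a}\Z_{\ge0}$ for all $a$ and the entries of $\lambda$ weakly increase along each block.

\begin{lemma}\label{lem:C}
A monomial $b$ of charge-type $\R$ satisfies $(C1)$--$(C3)$ if and only if $(-m_1,\ldots,-m_M)=\kappa+\lambda$ with $\lambda$ admissible. In that case $bv_0$ is the coefficient of $z^{\kappa+\lambda}$ in $X_\R(z)$.
\end{lemma}

\begin{proof}
If $a$ is the $p$th index of color $i$, then $-\kappa_a$ is the right hand side of $(C2)$, and it lies in $\rho_i\Z$. If $a+1$ is in the same block, then $\kappa_{a+1}-\kappa_a=2\rho_in_a$.
\end{proof}

\section{Quasi-particle bases of standard modules}

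\subsection{Spanning}

Consider products of the operators $e_\mu$, $\alpha_i(m)$ and $x_{\alpha_i}(m)$, in any order, having at most $N$ factors of the last kind. Let $L_N$ be the span of their values on $v_0$. The first part of the next lemma is proved as in \cite{BKP,OT}.

\begin{lemma}\label{lem:filt}
\leavevmode
\begin{enumerate}
\item $L(k\La_0)=\bigcup_NL_N$.
\item $L_N$ is spanned by the vectors $e_\mu h\,x_{\alpha_{j_n}}(m_n)\cdots x_{\alpha_{j_1}}(m_1)v_0$ with $\mu\in Q$, $h\in B_H$ and $n\le N$.
\item $x_{n\alpha_i}(m)L_N\subset L_{N+n}$ and $x_{k\alpha_i}(m)L_N\subset L_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (3) follows from \eqref{qp} and \eqref{vo1}. By \eqref{vo2}, the union in (1) is stable under all $x_{\pm\alpha_i}(m)$. It is also graded and contains $v_0$, so (1) holds. For (2), move each $e_\mu$ and each $\alpha_i(m)$ with $m<0$ to the left, and move each $\alpha_i(m)$ with $m\ge0$ to the right, where it kills $v_0$. No new factor $x_{\alpha_j}(m)$ arises, because
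\[
e_\mu x_{\alpha_j}(m)e_\mu^{-1}=\pm x_{\alpha_j}(m-\pair{\mu,\beta_j}),\qquad
[\alpha_i(m),x_{\alpha_j}(m')]\in\C x_{\alpha_j}(m+m'),
\]
and $[\alpha_i(m),e_\mu]\in\C e_\mu$.
\end{proof}

Fix colors $j_1,\ldots,j_N$ and a linear form $\phi$ on $V^{\ot k}$ which vanishes in all degrees but one. By \eqref{X} with all charges equal to $1$, the series
\[
\phi\bigl(x_{\alpha_{j_N}}(z_N)\cdots x_{\alpha_{j_1}}(z_1)v_0\bigr)
\]
is the expansion of a rational function $F$ of the $z_a^{\rho_{j_a}}$. Each factor of its denominator involves two variables of different colors. By the remark after \eqref{wick}, $F$ does not depend on the order in which the currents are multiplied. In particular, it is symmetric in the variables of each color.

Consider the charge-types $\R$ whose total charge in each color $i$ is the number of $j_a$ equal to $i$. The series $\phi(X_\R(z))$ is the expansion of a rational function $F_\R$. By the definition of $x_{n\alpha_i}(z)$, one obtains $F_\R$ from $F$ by dividing the variables into groups, the $a$th group having $n_a$ variables of color $i_a$, and setting all variables of the $a$th group equal to $z_a$. If $F\ne0$, then some $F_\R$ is nonzero, since $F_\R=F$ when all charges are $1$.

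\begin{lemma}\label{lem:div}
Among these charge-types with $F_\R\ne0$, let $\R$ maximize $\sum_a3^{n_a}$. Then $F_\R=G_\R P$, where $P$ is a polynomial in the $\zeta_a=z_a^{\rho_{i_a}}$ which is symmetric in each block.
\end{lemma}

\begin{proof}
Let $G^*$ be $G_\R$ with the factors $g_{aa'}$ for $i_a=i_{a'}$ omitted. In \eqref{X} we have $|J_a\cap J_{a'}|\le\min\{n_a,n_{a'}\}$, and $g_{aa'}^{-1}$ is a polynomial in $\zeta_a,\zeta_{a'}$ when $i_a\ne i_{a'}$. Hence $F_\R/G^*$ is a polynomial. The omitted factors are powers of the differences $\zeta_a-\zeta_{a'}$, which are prime to each other and to the factors of $G^*$. So we must show that $F_\R$ is divisible by $(\zeta_a-\zeta_{a'})^{2n}$ whenever $a'<a$ have the same color $i$. Here $n=n_a\le n'=n_{a'}$.

Specialize all groups except these two. Taking $\rho_i$th powers as coordinates, we obtain a symmetric function $f$ of $n'+n$ variables, with no pole where they coincide. We have
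\[
f(\underbrace{\zeta,\ldots,\zeta}_{n'+1},w_2,\ldots,w_n)=0.
\]
Indeed, the left hand side is $F_{\R'}$, where $\R'$ has the charges $n'+1,1,\ldots,1$ in place of $n',n$, and $3^{n'+1}>3^{n'}+3^n$. Differentiate this identity in $\zeta$. By symmetry the $n'+1$ resulting terms are equal, so each is zero. Thus $f(\zeta,\ldots,\zeta,w_1,\ldots,w_n)$ and its $w_1$-derivative both vanish at $w_1=\zeta$. By symmetry again, this function is divisible by $\prod_{p=1}^n(w_p-\zeta)^2$. Setting $\zeta=\zeta_{a'}$ and all $w_p=\zeta_a$ gives the required divisibility.

Finally, $P$ is symmetric in each block because $F_\R$ and $G_\R$ are.
\end{proof}

\begin{proposition}\label{prop:span}
The set $\mathcal{B}_L$ spans $L(k\La_0)$.
\end{proposition}

\begin{proof}
The span $L'$ of $\mathcal{B}_L$ is graded and stable under the $e_\mu$ and $\hat{\heh}[\nu]^-$. We prove $L_N\subset L'$ by induction on $N$, the case $N=0$ being clear from Lemma \ref{lem:filt}(2). By the same lemma it is enough to show that $v=x_{\alpha_{j_N}}(m_N)\cdots x_{\alpha_{j_1}}(m_1)v_0$ lies in $L'$.

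Suppose not. Choose a linear form $\phi$, supported in the degree of $v$, with $\phi(L')=0$ and $\phi(v)\ne0$. Then $F\ne0$, and we take $\R$ and $P\ne0$ as in Lemma \ref{lem:div}. No charge of $\R$ exceeds $k$, since otherwise $X_\R=0$. No charge equals $k$ either, since otherwise the coefficients of $X_\R$ would lie in $L_{N-k}\subset L'$ by Lemma \ref{lem:filt}(3).

Let $z^\lambda$ be the lexicographically smallest monomial of $P$. As $P$ is symmetric in each block, $\lambda$ is admissible. By \eqref{G}, the coefficient of $z^{\kappa+\lambda}$ in $F_\R=G_\R P$ is nonzero. By Lemma \ref{lem:C}, this coefficient is $\phi(bv_0)$ for some $b\in B'_W$. This contradicts $\phi(L')=0$.
\end{proof}

\subsection{The main theorem}

The following is Theorem 8 of \cite{OT}, in the numbering of the arXiv version.

\begin{theorem}\label{th:main}
For each of the types $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$ and each $k\ge1$, the vectors $e_\mu hbv_0$ with $\mu\in Q$, $h\in B_H$ and $b\in B'_W$ form a basis of $L(k\La_0)$.
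\end{theorem}

\begin{proof}
It remains to prove linear independence. We have
\[
V^{\ot k}=\bigoplus_{\bmu\in Q^k}S^{\ot k}u_{\bmu},\qquad
u_{\bmu}=e_{\mu_1}\one\ot\cdots\ot e_{\mu_k}\one .
\]
Give the summand indexed by $\bmu$ the height $\sum_ss|\mu_s|$, where $|\sum_ic_i\alpha_i|=\sum_ic_i$. The term of \eqref{X} indexed by $J$ has height $\sum_a\sum_{s\in J_a}s$. This is smallest exactly when $J_a=\{1,\ldots,n_a\}$ for every $a$, and then $|J_a\cap J_{a'}|=\min\{n_a,n_{a'}\}$. The operator $h$ preserves heights, and $e_\mu$ shifts them all by the same amount.

Let $b\in B'_W$ correspond to $(\R,\lambda)$ as in Lemma \ref{lem:C}. It follows that, up to a nonzero factor,
\begin{equation}\label{lead}
e_\mu hbv_0=hf_\lambda\,u_{\bmu}+(\text{terms of greater height}),\qquad
\mu_s=\mu+\sum_ir_i^{(s)}\alpha_i,
\end{equation}
where $f_\lambda\in S^{\ot k}$ is the coefficient of $z^{\kappa+\lambda}$ in
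\[
G_\R(z)\prod_aH_{i_a,n_a}(z_a),\qquad H_{i,n}(z)=\prod_{s=1}^nH_i^{[s]}(z).
\]
Since all $r_i^{(k)}$ vanish, $\bmu$ determines $\mu=\mu_k$, and then it determines $\R$. In a nontrivial linear relation among the vectors $e_\mu hbv_0$, choose $\bmu$ of least height and project to its summand. We obtain a nontrivial relation among the $hf_\lambda$ for a single $\R$. So it suffices to show that, for fixed $\R$, the polynomials $hf_\lambda$ with $h\in B_H$ and $\lambda$ admissible are linearly independent.

The polynomial ring $S^{\ot k}$ is freely generated by the partial sums
\[
p_{i,n}(m)=\sum_{s=1}^n\alpha_i(-m)^{[s]}\qquad(1\le n\le k,\ m\in\rho_i\Z_{>0}).
\]
The $p_{i,k}(m)$ are the operators $\alpha_i(-m)$ on $V^{\ot k}$, so $h$ is a monomial in them. Write
\[
H_{i,n}(z)=\exp\Bigl(\sum_{m>0}\frac{p_{i,n}(m)}{m}z^m\Bigr)=\sum_{m\in\rho_i\Z_{\ge0}}\xi_{i,n}(m)z^m .
\]
Then $\xi_{i,n}(0)=1$. For $m>0$, the element $\xi_{i,n}(m)$ is $p_{i,n}(m)/m$ plus a polynomial in the $p_{i,n}(m')$ with $m'<m$. Hence the $\xi_{i,n}(m)$ with $n<k$ and $m>0$, together with the $p_{i,k}(m)$, are algebraically independent. Put $\xi_\lambda=\prod_a\xi_{i_a,n_a}(\lambda_a)$. The products $h\xi_\lambda$ with $h\in B_H$ and $\lambda$ admissible are distinct monomials in these generators, so they are linearly independent.

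By \eqref{G},
\[
f_\lambda=\xi_\lambda+\sum_{\gamma>0}c_\gamma\,\xi_{\lambda-\gamma},
\]
where only the finitely many $\lambda-\gamma$ with nonnegative entries contribute. Rearranging the entries of $\lambda-\gamma$ increasingly within each block leaves $\xi_{\lambda-\gamma}$ unchanged, and it cannot raise the exponent in the lexicographic order. Thus $f_\lambda$ is $\xi_\lambda$ plus a linear combination of $\xi_{\lambda'}$ with $\lambda'<\lambda$ admissible. By this triangularity the $hf_\lambda$ are linearly independent.
\end{proof}

\begin{remark}
The same two arguments prove the theorem of \cite{BS} on the principal subspace. One takes $\mu=0$ and $h=1$, allows the charge $k$, and uses the generators $\xi_{i,k}(m)$ in place of $p_{i,k}(m)$. They also apply to $\nu=\mathrm{id}$ in types $A$, $D$, $E$, provided that the last term of $(C2)$ is summed over all colors preceding $i$, as in \eqref{G}.
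\end{remark}

\section{Parafermionic bases}

\subsection{Vacuum space}

Let $\Omega$ be the subspace of $L(k\La_0)$ killed by $\hat{\heh}[\nu]^+$. By \cite{LW}, multiplication gives an isomorphism $U(\hat{\heh}[\nu]^-)\ot\Omega\simeq L(k\La_0)$. In particular $L(k\La_0)=\Omega\oplus\hat{\heh}[\nu]^-L(k\La_0)$. The projection $\pi$ onto $\Omega$ commutes with the $e_\mu$. The $\mathcal{Z}$-operator of charge-type $\R$ sends $v_0$ to
\begin{equation}\label{Z}
\prod_aE^-(\alpha_{i_a},z_a)^{n_a/k}\,X_\R(z).
\end{equation}
For a monomial $b$ of charge-type $\R$, let $\mathcal{Z}_bv_0$ be the coefficient of $\prod_az_a^{-m_a}$ in this series.

\begin{theorem}\label{th:vac}
The vectors $e_\mu\mathcal{Z}_bv_0$ with $\mu\in Q$ and $b\in B'_W$ form a basis of $\Omega$.
\end{theorem}

\begin{proof}
Let $m>0$. The commutator with $\alpha_j(m)$ multiplies $x_{n\alpha_i}(z)$ by $n\pair{(\alpha_j)_{(rm)},\alpha_i}z^m$, and it multiplies $E^-(\alpha_i,z)^{n/k}$ by the opposite factor. So \eqref{Z} has coefficients in $\Omega$. It is congruent to $X_\R(z)$ modulo $\hat{\heh}[\nu]^-L(k\La_0)$, and therefore $\mathcal{Z}_bv_0=\pi(bv_0)$. By Theorem \ref{th:main}, the $e_\mu bv_0$ form a basis of $L(k\La_0)$ as a $U(\hat{\heh}[\nu]^-)$-module. Their images under $\pi$ thus form a basis of $\Omega$.
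\end{proof}

\subsection{Parafermionic space}

For $\gamma\in Q$, let $\Omega_\gamma\subset\Omega$ be the subspace of $\heh_{(0)}$-weight $\gamma_{(0)}$. The operator $e_\mu$ maps $\Omega_\gamma$ isomorphically onto $\Omega_{\gamma+k\mu}$, and the parafermionic space is obtained by identifying these spaces. Since the $e_\mu$ form only a projective representation of $Q$, we fix representatives as in \cite{BKP} and set
\[
\Omega_{kQ}=\bigoplus_{0\le c_1,\ldots,c_l<k}\Omega_{c_1\alpha_1+\cdots+c_l\alpha_l}.
\]
For each summand $\Omega_\gamma$, the projection $\pi_{kQ}:\Omega\to\Omega_{kQ}$ is defined to be $e_\mu^{-1}$ on $\Omega_{\gamma+k\mu}$. Put $\psi_bv_0=\pi_{kQ}\mathcal{Z}_bv_0$. These are the vectors given by the parafermionic currents of \cite{OT}, because those currents differ from the $\mathcal{Z}$-operators by factors on the right which fix $v_0$.

\begin{theorem}\label{th:para}
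The vectors $\psi_bv_0$ with $b\in B'_W$ form a basis of $\Omega_{kQ}$.
\end{theorem}

\begin{proof}
For each $b$, exactly one of the vectors $e_\mu\mathcal{Z}_bv_0$ lies in $\Omega_{kQ}$, and it is a nonzero multiple of $\psi_bv_0$. The claim follows from Theorem \ref{th:vac}.
\end{proof}

\section{Parafermionic character formula}

The grading operator $D$ of \cite{OT} acts on $\Omega_\gamma$ as $-d-\pair{\gamma_{(0)},\gamma_{(0)}}/2k$. On $\Omega_\gamma$ the operator $e_\mu$ raises the degree by $\pair{\gamma_{(0)},\mu_{(0)}}+\frac k2\pair{\mu_{(0)},\mu_{(0)}}$, so it commutes with $D$. Each $\psi_bv_0$ is therefore an eigenvector of $D$. Let $D(b)$ be its eigenvalue and $r_i(b)$ the total charge of color $i$ in $b$. The character is
\[
\mathrm{ch}\,\Omega_{kQ}=\sum_{b\in B'_W}q^{D(b)}\prod_{i=1}^ly_i^{r_i(b)} .
\]
Write $(q)_p=(1-q)(1-q^2)\cdots(1-q^p)$. We recover the formula of \cite{OT}, which is the one conjectured in \cite{HKOTT}.

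\begin{theorem}
We have
\[
\mathrm{ch}\,\Omega_{kQ}=\sum
\frac{q^{\frac12\sum_{i,j=1}^l\pair{\beta_i,\beta_j}\sum_{s,t=1}^{k-1}\left(\min\{s,t\}-\frac{st}{k}\right)p_i^{(s)}p_j^{(t)}}}
{\prod_{i=1}^l\prod_{s=1}^{k-1}(q^{\rho_i})_{p_i^{(s)}}}
\prod_{i=1}^ly_i^{\sum_{s=1}^{k-1}sp_i^{(s)}},
\]
summed over all nonnegative integers $p_i^{(s)}$ with $1\le i\le l$ and $1\le s\le k-1$.
\end{theorem}

\begin{proof}
A charge-type with charges less than $k$ is determined by the sizes $p_i^{(s)}$ of its blocks of color $i$ and charge $s$. If $b$ corresponds to $(\R,\lambda)$, then $\mathcal{Z}_bv_0$ has degree $\sum_a(\kappa_a+\lambda_a)$ and weight $\sum_an_a\beta_{i_a}$. By \eqref{G},
\[
D(b)=\sum_a\lambda_a+\frac12\sum_{a,a'}\pair{\beta_{i_a},\beta_{i_{a'}}}\Bigl(\min\{n_a,n_{a'}\}-\frac{n_an_{a'}}{k}\Bigr).
\]
Summing over admissible $\lambda$ gives the factor $1/(q^{\rho_i})_{p_i^{(s)}}$ for each block.
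\end{proof}

\begin{thebibliography}{FJMMT}

\bibitem[AKS]{AKS} E. Ardonne, R. Kedem and M. Stone, Fermionic characters and arbitrary highest-weight integrable $\widehat{sl}_{r+1}$-modules, Comm. Math. Phys. {\bf 264} (2006), 427--464.

\bibitem[BK]{BK} M. Butorac and S. Ko\v{z}i\'c, Combinatorial bases of standard modules of twisted affine Lie algebras in types $A_{2l-1}^{(2)}$ and $D_{l+1}^{(2)}$: rectangular highest weights, arXiv:2211.05171.

\bibitem[BKP]{BKP} M. Butorac, S. Ko\v{z}i\'c and M. Primc, Parafermionic bases of standard modules for affine Lie algebras, Math. Z. {\bf 298} (2021), 1003--1032.

\bibitem[BS]{BS} M. Butorac and C. Sadowski, Combinatorial bases of principal subspaces of modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, New York J. Math. {\bf 25} (2019), 71--106.

\bibitem[CLM]{CalLM} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of principal subspaces of standard $A_2^{(2)}$-modules, I, Internat. J. Math. {\bf 25} (2014), 1450063.

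\bibitem[FJMMT]{FJMMT} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, Fermionic formulas for $(k,3)$-admissible configurations, arXiv:math/0212347.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem[G1]{G1} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace, J. Pure Appl. Algebra {\bf 112} (1996), 247--286.

\bibitem[G2]{G2} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, II. Parafermionic space, arXiv:q-alg/9504024.

\bibitem[HKOTT]{HKOTT} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Z. Tsuboi, Paths, crystals and fermionic formulae, in: MathPhys Odyssey 2001, Prog. Math. Phys. {\bf 23}, Birkh\"auser, Boston, 2002, 205--272.

\bibitem[KNS]{KNS} A. Kuniba, T. Nakanishi and J. Suzuki, Characters in conformal field theories from thermodynamic Bethe ansatz, Modern Phys. Lett. {\bf A8} (1993), 1649--1659.

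\bibitem[L]{L} J. Lepowsky, Calculus of twisted vertex operators, Proc. Nat. Acad. Sci. USA {\bf 82} (1985), 8295--8299.

\bibitem[LP]{LP} J. Lepowsky and M. Primc, Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$, Contemp. Math. {\bf 46}, Amer. Math. Soc., Providence, RI, 1985.

\bibitem[LW]{LW} J. Lepowsky and R. L. Wilson, The structure of standard modules, I: Universal algebras and the Rogers--Ramanujan identities, Invent. Math. {\bf 77} (1984), 199--290.

\bibitem[MP]{MP} A. Milas and M. Penn, Lattice vertex algebras and combinatorial bases: general case and $\mathcal{W}$-algebras, New York J. Math. {\bf 18} (2012), 621--650.

\bibitem[OT]{OT} M. Okado and R. Takenaka, Parafermionic bases of standard modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, Algebr. Represent. Theory (2022), doi:10.1007/s10468-022-10145-2; arXiv:2109.08892.

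\bibitem[R]{R} M. Roitman, Combinatorics of free vertex algebras, J. Algebra {\bf 255} (2002), 297--323.

\bibitem[T]{T} R. Takenaka, Vertex algebraic construction of modules for twisted affine Lie algebras of type $A_{2l}^{(2)}$, arXiv:2205.05271.

\end{thebibliography}

\end{document}
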